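\documentclass[letterpaper,12pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[DIV=14]{typearea}
\usepackage{hyperref}

\newcommand{\HT}{\mathfrak h}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\E{\mathbb E}
\newcommand\eps{\varepsilon}
\newcommand\DD{\mathcal D}
\newcommand\KK{\mathcal K}
\newcommand\LL{\mathcal L}
\newcommand\NN{\mathcal N}
\DeclareMathOperator{\Prob}{\mathsf{Prob}}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The ASEP with arbitrary initial data]{The weakly asymmetric ASEP with arbitrary initial data is asymptotically determinantal}
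\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borodin and Olshanski expressed the $q$-Laplace transform of the ASEP height function through a determinantal point process, for the step initial condition and constant jump rates. We show that in the weakly asymmetric regime, and on the scale of large deviations, neither assumption is needed. For every initial profile and every smooth profile of bond rates, the scaled logarithm of the transform converges to a logarithmic potential whose density lies between $0$ and $1$, and a determinantal process with Hermitian kernel has the same asymptotics. Consequently, the upper tail of the current is governed by a Stieltjes transform.

The proof turns the equations of an optimal trajectory into a holomorphic contraction of a polydisc. It uses no exact solvability.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

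\section{Introduction}

Let $\HT(x,t)$ be the number of particles at sites $\ge x$ at time $t$ in the asymmetric simple exclusion process (ASEP) on $\Z$, with right jump rate $1$ and left jump rate $q\in(0,1)$. For the step initial condition, the law of $\HT(x,t)$ was found by Tracy--Widom \cite{TW}. Building on \cite{B}, Borodin--Olshanski \cite{BO} later proved that for $x\ge0$
\begin{equation}\label{eq:BO}
\E\prod_{i\ge0}\frac1{1+\zeta q^{\HT(x,t)+i}}=\E\prod_{z\in\mathcal Z}\frac1{1+\zeta q^z},
\end{equation}
where $\mathcal Z$ is the discrete Laguerre ensemble, a determinantal point process on $\Z_{\ge0}$ with Hermitian kernel.

Does an identity like \eqref{eq:BO} belong to one solvable initial condition, or to the exclusion dynamics itself? Much is known at the two ends of the range of $q$. For $q=0$, Matetski--Quastel--Remenik \cite{MQR} obtained Fredholm determinants for general initial data. For $q=1$, the theorem of Borcea--Br\"and\'en--Liggett \cite{BBL} shows that $\HT(x,t)$ is distributed as a sum of independent Bernoulli variables, for all deterministic initial data and all bond rates. For $0<q<1$, general initial data are understood in the KPZ scaling limit, see Aggarwal--Corwin--Hegde \cite{ACH}, but $q$ disappears in that limit.

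The asymmetry remains visible if $q=e^{-\eps}$ and space and time are of orders $\eps^{-1}$ and $\eps^{-2}$. The left-hand side of \eqref{eq:BO} is then exponentially small in $\eps^{-1}$. It is governed by a variational problem of the kind introduced by Kipnis--Olla--Varadhan \cite{KOV}, see also \cite{BLM}. Such problems have been solved for constant rates and two-sided Bernoulli data: by Derrida--Gerschenfeld \cite{DG} and Mallick--Moriya--Sasamoto \cite{MMS} in the symmetric case, and by Krajenbrink--Le Doussal \cite{KLD} in the weakly asymmetric one. The last work is the closest to ours. All three depend on integrability.

Our main result treats arbitrary initial data and inhomogeneous rates. Fix a smooth function $\alpha:\R\to(0,\infty)$ such that $\alpha$, $1/\alpha$ and $\alpha'$ are bounded.

\begin{theorem*}
Let $q=e^{-\eps}$, and consider the exclusion process on $\Z$ in which the jumps $x-1\to x$ and $x\to x-1$ have rates $\alpha(\eps x)$ and $q\,\alpha(\eps x)$. Take any deterministic initial conditions such that $\eps\HT(\lfloor u/\eps\rfloor,0)$ has a finite limit $h_0(u)$ for every $u\in\R$, and fix $T>0$. Set
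$$
\LL_\eps(\zeta)=\E\prod_{i\ge0}\frac1{1+\zeta q^{\HT(0,\,T/\eps^2)+i}}.
$$

{\rm(i)} There is a measurable function $\varrho:[0,\infty)\to[0,1]$ such that
$$
\lim_{\eps\to0}\eps\log\LL_\eps(\zeta)=-\int_0^\infty\log(1+\zeta e^{-s})\,\varrho(s)\,ds,\qquad\zeta\ge0.
$$

{\rm(ii)} There are determinantal point processes $\mathcal Z_\eps$ on $\Z_{\ge0}$, with Hermitian kernels not depending on $\zeta$, such that
$$
\LL_\eps(\zeta)=e^{o(1/\eps)}\;\E\prod_{z\in\mathcal Z_\eps}\frac1{1+\zeta q^z},\qquad\zeta\ge0.
$$
\end{theorem*}

The substance is in (i), from which (ii) follows quickly. It is a strong restriction: the value of a variational problem with arbitrary data $h_0$ and $\alpha$ continues analytically to the plane cut along $(-\infty,-1]$. In Section \ref{sec:tail} we deduce that the rate function $\Phi$ of the event $\{\eps\HT\ge r\}$ is analytic and satisfies
$$
\int_{[0,1]}\frac{\nu(d\lambda)}{e^{-r}+\lambda\,(e^{\Phi'(r)}-1)}=1
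$$
for a positive measure $\nu$.

The theorem falls short of a full extension of \eqref{eq:BO}, since it holds only to leading exponential order. We expect that for every fixed $q$ and every finite initial configuration, the polynomial $\E\prod_{0\le i<\HT}(1+\zeta q^i)$ has only real zeros, with consecutive ratios at least $q^{-1}$. This is the class of polynomials studied by Lamprecht \cite{Lam}, and (i) is the limiting form of that statement. We do not prove the exact statement, and we do not obtain a closed formula for $\varrho$.

Here is the idea of the proof. We first consider \emph{networks}, in which bonds are opened and closed in an arbitrary order and the ASEP relaxes to equilibrium between consecutive closed bonds. Their large deviations are described by a finite-dimensional minimization problem. To each interval between closed bonds we attach the two fixed points of a M\"obius transformation. The Euler--Lagrange equations then say that one fixed point is propagated forward in time and the other backward, each by averaging in the coordinate that sends its partner to infinity. Such averaging preserves discs and half-planes, so the equations can be solved for complex $\zeta$ by the Schwarz lemma. This proves (i) for every network (Theorem \ref{th:network}). We then show that the ASEP has the same limit as a sequence of networks.

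Several ingredients are borrowed. The averaging is the one in Laguerre's theorem on polar derivatives \cite{RS}, and the contraction argument is that of Earle--Hamilton \cite{EH}. The use of half-planes was suggested by \cite{BBL}. The M\"obius transformations were suggested by the link between Poisson--Lie groups and hyperbolic polygons \cite{KMT}; a related passage to a classical spin chain appears in \cite{KLD}. The hydrodynamic estimates follow the method of \cite{KOV,KL}, and we prove them in the form that we need.

\section{Determinantal processes and logarithmic potentials}

\subsection{Generalities}
For a determinantal process $\mathcal Z$ on $\Z_{\ge0}$ with Hermitian kernel $0\le K\le1$, and with $Q=\operatorname{diag}(1,q,q^2,\dots)$, one has
$$
\mathfrak L_K(\zeta):=\E\prod_{z\in\mathcal Z}\frac1{1+\zeta q^z}=\frac{\det\bigl(1+\zeta Q^{1/2}(1-K)Q^{1/2}\bigr)}{\det(1+\zeta Q)}.
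$$
All zeros and poles lie in $(-\infty,-1]$, and $\operatorname{tr}Q=O(\eps^{-1})$. Hence every limit of $\eps\log\mathfrak L_K$ is analytic in
$$
\Omega:=\CC\setminus(-\infty,-1].
$$
For a general random height there is no such property. For example, if a macroscopically larger value is taken with probability $e^{-c/\eps}$, the limit can have a corner at a positive $\zeta$. Note also that $\mathfrak L_K$ depends only on the spectrum of $Q^{1/2}(1-K)Q^{1/2}$, so diagonal kernels will be enough for us.

\subsection{The class $\DD$}
\begin{definition}
Let $\DD$ be the set of functions
$$
G(\zeta)=\int_0^\infty\log(1+\zeta e^{-s})\varrho(s)\,ds,\qquad\zeta>-1,
$$
with measurable $\varrho$ taking values in $[0,1]$.
\end{definition}

The set of such $\varrho$ is weak-$*$ compact. Therefore a pointwise limit of functions from $\DD$, on $(-1,\infty)$ or only on $[0,\infty)$, coincides there with a function from $\DD$.

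\begin{lemma}\label{lm:pick}
The relation $\zeta G'(\zeta)=\log f(\zeta)$ is a bijection between $\DD$ and the set of functions $f$ holomorphic in $\Omega$ and positive on $(-1,\infty)$, with $f(0)=1$ and $\im f(\zeta)\ge0$ for $\im\zeta>0$. Every such $f$ has the form
\begin{equation}\label{eq:stieltjes}
f(\zeta)=1+\zeta Z(\zeta),\qquad Z(\zeta)=\int_{[0,1]}\frac{\nu(d\lambda)}{1+\zeta\lambda},
\end{equation}
where $\nu$ is a finite nonnegative measure.
\end{lemma}

\begin{proof}
The imaginary part of $\log f$ lies in $[0,\pi]$ in the upper half-plane and vanishes on $(-1,\infty)$. Its Nevanlinna representation, cf. \cite{AD}, therefore reads
$$
\log f(\zeta)=\int_1^\infty\Bigl(\frac1x-\frac1{x+\zeta}\Bigr)\varrho(\log x)\,dx,\qquad0\le\varrho\le1.
$$
The substitution $x=e^s$ identifies this integral with $\zeta G'(\zeta)$. Conversely, any such integral has imaginary part in $[0,\pi)$ when $\im\zeta>0$. Formula \eqref{eq:stieltjes} is the Nevanlinna representation of $f$ itself in the variable $\lambda=1/x$.
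\end{proof}

\begin{proposition}\label{pr:dpp}
For every $G\in\DD$ and $\eps>0$ there is a diagonal kernel $0\le K\le1$ such that $|\eps\log\mathfrak L_K(\zeta)+G(\zeta)|\le\eps\log(1+\zeta)$ for all $\zeta\ge0$.
\end{proposition}

\begin{proof}
Put $s(r)=\inf\{s\ge0:\int_0^s(1-\varrho)\ge r\}\in[r,\infty]$ and $K(i,i)=1-e^{\eps i-s(\eps i)}$. Then
$$
\eps\log\mathfrak L_K(\zeta)=\eps\sum_{i\ge0}\log(1+\zeta e^{-s(\eps i)})-\eps\sum_{i\ge0}\log(1+\zeta e^{-\eps i}).
$$
These are left Riemann sums of nonincreasing functions. Each exceeds its integral by an amount in $[0,\eps\log(1+\zeta)]$, and the difference of the two integrals is $-G(\zeta)$.
\end{proof}

We will use the notation
$$
U_\zeta(r)=\int_r^\infty\log(1+\zeta e^{-s})\,ds,\qquad\text{so that}\qquad \zeta\,\partial_\zeta U_\zeta(r)=-\partial_rU_\zeta(r)=\log(1+\zeta e^{-r}).
$$
The same comparison of sums with integrals gives, uniformly in $k\ge0$,
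\begin{equation}\label{eq:test}
\prod_{i\ge0}(1+\zeta q^{k+i})^{-1}=\exp\bigl(-\eps^{-1}U_\zeta(\eps k)+O(1)\bigr).
\end{equation}

\section{Networks}

\subsection{The ASEP on a network}
A \emph{cut} is an integer $x$, viewed as the closed bond between the sites $x-1$ and $x$. A \emph{network} $\NN$ is a finite sequence of finite sets of cuts, all with the same two extreme points, in which each set is obtained from the previous one by deleting or inserting one point. The data of $\NN$ also include nonnegative heights at the initial cuts, and one marked cut in the final set.

The intervals between consecutive cuts are called \emph{blocks}. A deletion \emph{merges} two blocks, and an insertion \emph{splits} one. A cut or block that disappears and later reappears is counted as a new one. At any merge or split, the indices $1$ and $2$ refer to the left and right parts, and letters without an index refer to their union.

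At every stage the ASEP is allowed to reach equilibrium in each block. The equilibrium weight of a configuration is $q$ raised to the number of pairs in which a particle lies to the left of a hole. Thus, when a block with $M$ particles and $N$ holes is split, its parts receive $M_i$ particles and $N_i$ holes with probability
\begin{equation}\label{eq:split}
q^{M_1N_2}\binom{M_1+N_1}{M_1}_q\binom{M_2+N_2}{M_2}_q\bigg/\binom{M+N}{M}_q.
\end{equation}
This rule determines the joint law of the heights at all cuts. Let $\HT_*$ be the height at the marked cut.

\subsection{The variational problem}
Multiply positions and heights by $\eps$, and from now on allow them to be real. A block of length $\ell$, with heights $h_L$ and $h_R$ at its ends, has mass of particles $m=h_L-h_R$ and mass of holes $n=\ell-m$. It is \emph{nondegenerate} if $m,n>0$. A \emph{history} is a choice of heights at the inserted cuts such that $m,n\ge0$ for all blocks. Define
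$$
A(s)=1-e^{-s},\qquad\Lambda(s)=\int_0^s\log A,\qquad B(m,n)=\Lambda(m)+\Lambda(n)-\Lambda(m+n).
$$
The \emph{cost} of a split is
\begin{equation}\label{eq:cost}
c=m_1n_2+B(m_1,n_1)+B(m_2,n_2)-B(m,n).
\end{equation}
Writing $h_*$ for the height of a history at the marked cut, set
$$
G_\NN(\zeta)=\min_{\text{histories}}\Bigl\{U_\zeta(h_*)+\sum_{\text{splits}}c\Bigr\},\qquad\zeta>-1.
$$

\begin{proposition}\label{pr:laplace}
For a fixed order of merges and splits, $G_\NN(\zeta)$ is continuous in the positions of the cuts and in the initial heights. If the rescaled data of lattice networks converge to those of $\NN$ as $\eps\to0$, then
$$
\eps\log\E\prod_{i\ge0}(1+\zeta q^{\HT_*+i})^{-1}\to-G_\NN(\zeta).
$$
In particular, $G_\NN(0)=0$.
\end{proposition}

\begin{proof}
The height at an inserted cut ranges over the interval from $\max(h_R,h_L-\ell_1)$ to $\min(h_L,h_R+\ell_2)$. Parametrize each such interval linearly by $[0,1]$. Then $G_\NN$ is the minimum of a jointly continuous function over a fixed cube, which proves continuity.

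Since $\log A$ is increasing and negative, $|\eps\log(q;q)_k-\Lambda(\eps k)|\le|\Lambda(\eps)|$ for all $k$. So \eqref{eq:split} equals $\exp(-\eps^{-1}(c+o(1)))$ uniformly. The number of lattice histories is polynomial in $\eps^{-1}$. Any real history of a lattice network becomes a lattice history when its heights are rounded down to $\eps\Z$. Together with \eqref{eq:test}, this gives the limit.
\end{proof}

\begin{theorem}\label{th:network}
For every network, $G_\NN\in\DD$. If the initial blocks are nondegenerate, then the minimizing history is unique for each $\zeta>-1$.
\end{theorem}

\section{Optimal histories and a holomorphic contraction}

This section proves Theorem \ref{th:network}. Since $\DD$ is closed and $G_\NN$ is continuous in the data, we may assume that the initial blocks are nondegenerate. Let $h_\partial\ge0$ be the height at the rightmost cut. Until Section \ref{sec:contraction} we fix a real $\zeta>-1$ and a minimizing history.

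\subsection{The Euler--Lagrange equations}

\begin{lemma}
All blocks of a minimizing history are nondegenerate.
\end{lemma}

\begin{proof}
Linear interpolation at every split gives a history $h^\circ$ without degenerate blocks. Move from the minimizer $h$ to $(1-t)h+th^\circ$. The function $\Lambda(s)-s\log s$ is $C^1$ on $[0,\infty)$. Up to $O(t)$, the objective therefore changes only through the masses that vanish at $t=0$. Such a mass equals $t\mu$ with $\mu>0$. In \eqref{eq:cost} it contributes $\mu t\log t$ if it belongs to one of the two parts, and $-\mu t\log t$ if it belongs to the union.

If a mass of the union vanishes, so do the corresponding masses of both parts, and the three contributions cancel. Thus the total change is $\gamma\,t\log t+O(t)$ with $\gamma\ge0$. The first degenerate block, if there is one, arises by splitting a nondegenerate block. Then $\gamma>0$, which contradicts minimality.
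\end{proof}

Take the masses $m$ of the noninitial blocks as variables, subject to conservation of mass at each merge and split. View each cost as a function of $(m_1,m_2)$, and view $h_*$ as $h_\partial$ plus the mass of the final blocks to the right of the marked cut. The constraints are linear and the minimizer is interior, so Lagrange multipliers exist. Adding a common constant to them and exponentiating, we get numbers $y>0$, one for each block, with the following properties:
\begin{itemize}
\item for a final block, $y=1$ to the right of the marked cut and $y=1+\zeta e^{-h_*}$ to its left;
\item at a merge, $y_1=y_2=y$;
\item at a split, $\log y=\log y_i+\partial c/\partial m_i$ for $i=1,2$.
\end{itemize}
Here
$$
\frac{\partial c}{\partial m_1}=n_2+\log\frac{A(m_1)A(n)}{A(n_1)A(m)},\qquad
\frac{\partial c}{\partial m_2}=-m_1+\log\frac{A(m_2)A(n)}{A(n_2)A(m)}.
$$
In terms of $b:=y\,e^{h_L}A(m)/A(n)$, the conditions at a split become
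\begin{equation}\label{eq:b}
b_1=e^{-n_2}b,\qquad b_2=b.
\end{equation}

\subsection{Two points attached to a block}
The quantity
$$
\Delta:=y\,(e^{h_L}-e^{h_R})=A(n)\,b
$$
satisfies $\Delta=\Delta_1+\Delta_2$ at every merge and split. At a merge this is clear from the first expression. At a split it follows from the second one and \eqref{eq:b}. Hence we can assign to each cut the number
$$
a=a_\partial-\sum_{\text{blocks to its right}}\Delta,\qquad a_\partial:=-e^{h_\partial},
$$
and it does not change during the life of the cut. For a block with values $a_L$ and $a_R$ at its ends, define
$$
z=a_R+ye^{h_R}=a_L+ye^{h_L},\qquad w=a_R-b=a_L-e^{-n}b.
$$
Then $w<a_L<a_R<z$, and
\begin{equation}\label{eq:ratios}
z-a_L=e^m(z-a_R),\qquad a_L-w=e^{-n}(a_R-w).
\end{equation}
Dividing one relation by the other eliminates the mass. In other words, $a_L$ is the image of $a_R$ under the M\"obius transformation with fixed points $z$, $w$ and multiplier $e^\ell$ at $z$. This can be written in two ways:
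\begin{equation}\label{eq:mobius}
\frac{A(\ell)}{z-w}=\frac1{z-a_L}-\frac{e^{-\ell}}{z-a_R}=\frac1{a_R-w}-\frac{e^{-\ell}}{a_L-w}.
\end{equation}

\begin{proposition}\label{pr:system}
The points $z,w$ satisfy the following system, in which the unknown masses do not appear.

{\rm(I)} For the initial blocks, starting from $a_\partial$ and moving to the left,
$$
a_L=z+e^m(a_R-z),\qquad w=z+\Bigl(1+\frac{e^m-1}{A(n)}\Bigr)(a_R-z).
$$

{\rm(M)} At a merge, $z_1=z_2=z$ and
$$
\frac{A(\ell)}{z-w}=\frac{A(\ell_1)}{z-w_1}+\frac{e^{-\ell_1}A(\ell_2)}{z-w_2}.
$$

{\rm(S)} At a split, $w_1=w_2=w$ and
$$
\frac{A(\ell)}{z-w}=\frac{e^{-\ell_2}A(\ell_1)}{z_1-w}+\frac{A(\ell_2)}{z_2-w}.
$$

{\rm(F)} For the final blocks, $z=0$ to the right of the marked cut and $z=\zeta$ to its left.

Moreover, all points $z$ lie between $0$ and $\zeta$, and
\begin{equation}\label{eq:readout}
e^{-h_*}=-\frac{\beta_\partial}{a_\partial}-\sum_j\frac{\beta_j}{w_j}.
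\end{equation}
The sum is over the final blocks to the right of the marked cut, and the positive coefficients $\beta$ depend only on the lengths of these blocks.
\end{proposition}

\begin{proof}
Equations (I) restate \eqref{eq:ratios}. At a merge the three values of $y$ agree, and so the three points $z$ agree. At a split, \eqref{eq:b} gives $w_2=a_R-b=w$ and $w_1=a_L-e^{-n}b=w$. The displayed equations in (M) and (S) now follow by telescoping the first and the second form of \eqref{eq:mobius}, respectively.

To the right of the marked cut we have $y=1$ at the final stage, so $a=-e^h$ and $z=0$. To its left, $z=-e^{h_*}+(1+\zeta e^{-h_*})e^{h_*}=\zeta$. This is (F). Telescoping the first form of \eqref{eq:mobius} with $z=0$ gives \eqref{eq:readout}.

In both (M) and (S), the two coefficients on the right are positive and add up to $A(\ell)$. In (S) we also have $w<z_1,z_2$, so $z$ lies between $z_1$ and $z_2$. Backward induction from (F) shows that every $z$ lies between $0$ and $\zeta$.
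\end{proof}

\subsection{Complex $\zeta$}\label{sec:contraction}
Now let $\zeta\in\Omega$. The segment $[0,\zeta]$ does not contain $a_\partial\le-1$. Choose an open half-plane $\Pi$ that contains $a_\partial$ and whose closure misses this segment. Then choose an open disc $D$ disjoint from $\overline\Pi$, and a smaller concentric closed disc $D'$ with $0$ and $\zeta$ in its interior. Let $k$ be the total number of blocks.

\emph{Forward sweep.} Given arbitrary points $z\in D$, one for each block, define the points $w$ forward in time. Use (I) at the start, the displayed equation of (M) at a merge, and $w_1=w_2=w$ at a split. We claim that all $w$ lie in $\Pi$. For (I), note that if $a\in\Pi$, $z\notin\Pi$ and $\kappa\ge1$, then $z+\kappa(a-z)\in\Pi$. For (M), the map $u\mapsto1/(z-u)$ sends $\Pi$ onto an open disc, and $1/(z-w)$ is a convex combination of two points of that disc.

\emph{Backward sweep.} Given arbitrary points $w\in\Pi$, define the points $z$ backward in time. Use (F) at the end, the displayed equation of (S) at a split, and $z_1=z_2=z$ at a merge. All these points lie in $D'$, because $u\mapsto1/(u-w)$ sends $D'$ onto a closed disc.

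The composition of the two sweeps is a holomorphic map $\Gamma_\zeta:D^k\to(D')^k$. By the Schwarz lemma it is a strict contraction for the maximum of the Poincar\'e distances. So it has a unique fixed point, which is the limit of its iterates started from $(0,\dots,0)$.

These iterates are rational functions of $\zeta$ that do not depend on the choice of $\Pi,D,D'$, and one choice serves for all nearby values of $\zeta$. Hence the fixed point $z(\zeta)$ and the corresponding points $w(\zeta)$ are holomorphic in $\Omega$. Furthermore, the points $w(\zeta)$ lie in \emph{every} half-plane $\Pi$ allowed above.

\begin{proof}[Proof of Theorem \ref{th:network}]
Let $Z(\zeta)$ be the right-hand side of \eqref{eq:readout} evaluated at $w(\zeta)$, and put $f(\zeta)=1+\zeta Z(\zeta)$. This function is holomorphic in $\Omega$, and $f(0)=1$.

Let $\zeta>-1$. By Proposition \ref{pr:system}, every minimizing history gives a fixed point of $\Gamma_\zeta$ in $D^k$. The fixed point determines the numbers $a$ by \eqref{eq:mobius}, and then the masses by \eqref{eq:ratios}. Thus the minimizer is unique, and $e^{-h_*(\zeta)}=Z(\zeta)$. In particular, $f(\zeta)>0$.

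Let $\im\zeta>0$. For small $\kappa>0$ the half-plane $\Pi=\{u:\im(u/\zeta)>\kappa\}$ is allowed. So $\im(-\zeta/u)>0$ when $u$ is $a_\partial$ or any of the points $w(\zeta)$. It follows that $\im f(\zeta)>0$.

Finally, $G_\NN(\zeta')-G_\NN(\zeta)$ lies between the values of $U_{\zeta'}-U_\zeta$ at $h_*(\zeta')$ and at $h_*(\zeta)$. Since $h_*$ is continuous, we get $\zeta G_\NN'(\zeta)=\log f(\zeta)$. As $G_\NN(0)=0$, Lemma \ref{lm:pick} gives $G_\NN\in\DD$.
\end{proof}

\section{Limit transitions: preliminary lemmas}

We will show that the ASEP and certain networks lead to the same variational problem. In this section and the next, $\zeta\ge0$ is fixed and $U=U_\zeta$. This function is convex and nonincreasing on $\R$, and it is bounded and Lipschitz on $[0,\infty)$. Time is sped up by $\eps^{-2}$, and $H_\eps(u,t)$ denotes $\eps\HT(u/\eps,t/\eps^2)$, interpolated linearly in $u$.

We let heights change by $\pm1$ with each jump across a cut, so that they make sense for all configurations. Recall that the basic coupling preserves the pointwise order of height functions.

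\subsection{Reduction to a segment}
Let $X$ solve $X'=\sqrt{\alpha(X)}$ with $X(0)=0$. For an integer $R\ge1$ put $S=[X(-R),X(R)]$. The \emph{confined process} has the original initial heights on the cuts in $\eps^{-1}S$. It is full to the left of them and empty to the right, and its jumps are allowed only across cuts strictly between the two extreme ones. Denote its rescaled height by $H^R_\eps$.

\begin{lemma}\label{lm:local}
In the basic coupling, for every $\theta>0$,
$$
\lim_{R\to\infty}\limsup_{\eps\to0}\eps\log\Prob\bigl\{|H_\eps(0,T)-H^R_\eps(0,T)|>\theta\bigr\}=-\infty.
$$
\end{lemma}

\begin{proof}
Consider three processes $\HT^+,\HT^0,\HT^-$ on $\Z$ with the original initial heights in $\eps^{-1}S$. To the left and right of it they start, respectively, full and empty, empty and empty, empty and full. Then $\HT^-\le\HT\le\HT^+$. At the two extreme cuts, $\HT^+$ never falls below its initial value and $\HT^-$ never rises above it. So on the segment the confined process also lies between $\HT^-$ and $\HT^+$.

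The difference $\HT^+-\HT^0$ at $0$ is the number $N$ of second class particles at sites $\ge0$, all of which start to the left of $\eps^{-1}S$. Put $v_x=1+e^{\eps x-X(-R)+C(T-t)}$, and let $Y$ be the product of $v_x$ over the second class particles. Write $\alpha_x=\alpha(\eps x)$. The dynamics consists of stirring at rates $\eps^{-2}q\alpha_x$ and totally asymmetric moves at rates $O(\eps^{-1})$. The generator applied to $Y$, divided by $Y$, is therefore at most
$$
\eps^{-2}\sum_x\frac{q\alpha_{x+1}(v_{x+1}-v_x)+q\alpha_x(v_{x-1}-v_x)+O(\eps)\,|v_{x+1}-v_x|}{v_x},
$$
summed over the second class particles. Here we have included exchanges of two adjacent second class particles, which adds nonnegative terms proportional to $(v_{x+1}-v_x)^2/(v_xv_{x+1})$.

Each numerator is $O(\eps^2)(v_x-1)$, so $Y$ is a supermartingale if $C$ is large. (One first takes finitely many second class particles and then passes to the limit.) Hence $\E\,e^{|X(-R)|N}\le e^{C'/\eps}$ with $C'$ independent of $R$. The mirror image of this argument applies to $\HT^0-\HT^-$, and Markov's inequality completes the proof.
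\end{proof}

\subsection{The continuum problem}
Fix $R$, and redefine $h_0$ outside $S$ by continuing it with slope $-1$ on the left and slope $0$ on the right. A \emph{profile} is a function on $\R$ with slopes in $[-1,0]$ that equals $h_0$ outside $S$. Let $\KK$ be the set of pairs $(h,h_T)$, where $h(\cdot,t)$, $0<t<T$, is a measurable family of profiles and $h_T$ is a profile. This set is convex. It is compact for the weak $L^2$ topology in $h$ and the uniform topology in $h_T$.

Write $\sigma(h)=-h_u(1+h_u)$, a concave function of the slope. For $0\le p\in C_c^\infty(\R\times[0,T])$ define
$$
J_p(h,h_T)=\int\bigl(p(\cdot,T)h_T-p(\cdot,0)h_0\bigr)-\iint\bigl(p_t+(\alpha p)_{uu}\bigr)h-\iint\alpha\,\sigma(h)(p+p^2),
$$
$$
G_R(\zeta)=\min_\KK\Bigl\{U(h_T(0))+\sup_{p\ge0}J_p(h,h_T)\Bigr\}.
$$
The smallest profile is convex, and the corresponding constant path has $J_p\le0$. So $G_R$ is finite.

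Because $p\ge0$, the functional $U+J_p$ is convex and lower semicontinuous on $\KK$. It is also concave in $p$. For such a functional on a compact convex set, the minimum and the supremum can be exchanged \cite{Fan}. Thus for each $\theta>0$ there is a single $p\ge0$ with
\begin{equation}\label{eq:dual}
U(h_T(0))+J_p(h,h_T)\ge G_R-\theta\qquad\text{on }\KK.
\end{equation}
The opposite bounds will come from the next lemma.

\begin{lemma}\label{lm:smooth}
For each $\theta>0$ there is a smooth function $g$ on $S\times[0,T]$, independent of $t$ near the ends of $S$, with $-1<g_u<0$ and $g(\cdot,0)<h_0$, such that
$$
U(g(0,T))+\iint\alpha\,\sigma(g)\,P_+^2\le G_R+\theta.
$$
Here $P=P_+-P_-$ is defined by $g_t=\alpha\bigl(g_{uu}+(1+2P)\sigma(g)\bigr)$, and $P_\pm$ are its positive and negative parts.
\end{lemma}

\begin{proof}
Let $(h,h_T)$ be a minimizer and $I=\sup_pJ_p(h,h_T)\ge0$. For $t>T$, let $h$ solve $h_t=\alpha h_{uu}$ on $S$, starting from $h_T$ and with fixed boundary values. By the maximum principle its slopes stay in $[-1,0]$. The corners of a profile at the ends of $S$ are convex, so $h_t\le\alpha h_{uu}$ on $\R\times(T,\infty)$ in the sense of distributions. Hence
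\begin{equation}\label{eq:sub}
-\int p(\cdot,0)h_0-\iint\bigl(p_t+(\alpha p)_{uu}\bigr)h\le I+\iint\alpha\,\sigma(h)(p+p^2)
\end{equation}
for all $0\le p\in C_c^\infty(\R\times[0,\infty))$.

\emph{Step 1.} Take a smooth probability density $\phi$ supported in $(0,\kappa)$, and set
$$
\tilde g(u,t)=(1-\kappa)\int\phi(s)h(u,t+s)\,ds-\kappa u/2.
$$
This function is smooth in $t$, independent of $t$ outside $S$, and has slopes in $[-1+\kappa/2,-\kappa/2]$. Apply \eqref{eq:sub} to the time translates of $\psi/\alpha$ and use the concavity of $\sigma$. This gives
\begin{equation}\label{eq:sub2}
\bigl\langle\tilde g_t/\alpha-\tilde g_{uu},\psi\bigr\rangle\le I+\iint\sigma(\tilde g)(\psi+\psi^2/\alpha),\qquad0\le\psi\in C_c^\infty(\R\times(0,\infty)).
\end{equation}
Clearly $\tilde g(0,T)\to h_T(0)$ as $\kappa\to0$. Next, use \eqref{eq:sub} with $p=M\chi(u)\int_t^\infty\phi$, where $\chi$ is a smooth compactly supported probability density. We find $\limsup_{\kappa\to0}\int\chi\,(\tilde g(\cdot,0)-h_0)\le I/M$ for every $M>0$. Both functions are $1$-Lipschitz, so $\tilde g(\cdot,0)\le h_0+o(1)$ uniformly on $S$.

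\emph{Step 2.} Fix a small $\kappa$. Let $\kappa'\to0$ and $\lambda=1+\sqrt{\kappa'}$. Let $g$ be the average of $\lambda^{-1}\tilde g(\lambda u+v,t)$ over $v$, with a smooth probability density supported in $(-\kappa',\kappa')$. Then $g$ is smooth, obeys the same slope bounds, and is independent of $t$ near the ends of $S$.

Change variables in \eqref{eq:sub2}, use that $\tilde g_t$ is bounded, and average over $v$. For $\psi$ supported in $S\times(0,T)$ we obtain \eqref{eq:sub2} for $g$, with an extra term $o(1)\iint(\psi+\psi^2)$ on the right. Since $g_t/\alpha-g_{uu}-\sigma(g)=2P\sigma(g)$, optimizing over $\psi$ yields
$$
\iint\frac{\bigl(2P\sigma(g)-o(1)\bigr)_+^2}{4\bigl(\sigma(g)/\alpha+o(1)\bigr)}\le I.
$$
As $\sigma(g)\ge\kappa/4$, this implies $\iint\alpha\sigma(g)P_+^2\le I+o(1)$. It remains to subtract a small constant from $g$.
\end{proof}

\subsection{Local equilibrium}
Let $\eta_x$ be the occupation variables, and put
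$$
\chi_x^+=\eta_{x-1}(1-\eta_x),\qquad\chi_x^-=\eta_x(1-\eta_{x-1}).
$$
Note that $\chi^+_x-\chi^-_x=\HT(x-1)-2\HT(x)+\HT(x+1)$. Divide $S$ into equal intervals of length $\delta$, rounded to the lattice, and let $H^\delta$ be the linear interpolation of the rescaled height between their ends.

\begin{lemma}\label{lm:replace}
Consider an exclusion process on $\eps^{-1}S$ with rates $\eps^{-2}r^\pm_x(t)$ for right and left jumps across the cut $x$. Assume that $r_x^\pm=\alpha(\eps x)+O(\eps)$, and that $r^+-r^-$ has increments $O(\eps^2)$ in $x$. For a bounded function $\phi$ and either sign, let
$$
W=\int_0^T\eps\sum_x\phi(\eps x,t)\bigl(\chi_x^\pm-\sigma(H^\delta)(\eps x,t)\bigr)\,dt.
$$
Then $\lim_{\delta\to0}\limsup_{\eps\to0}\eps\log\Prob\{|W|>\theta\}=-\infty$ for all $\theta>0$ and all initial conditions.
\end{lemma}

\begin{proof}
Work in $L^2$ of the uniform probability measure on configurations. Let $\|F\|=1$, let $s_x$ be the exchange across the cut $x$, and put $\mathcal E_x=\|F\circ s_x-F\|^2$. For some $c_0>0$ the generator $L$ satisfies
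$$
\langle F,LF\rangle\le-\frac{c_0}{\eps^2}\sum_x\mathcal E_x+\frac1{2\eps^2}\Bigl\langle F^2,\sum_x(r_x^+-r_x^-)(\eta_x-\eta_{x-1})\Bigr\rangle.
$$
Summation by parts shows that the last term is $O(\eps^{-1})$.

If $0\le\varphi\le1$, then $|\langle F^2,\varphi-\varphi\circ s_x\rangle|\le2\sqrt{\mathcal E_x}$. Within one interval, an ordered pair of adjacent sites can be moved to any ordered pair $(x',x'')$ of distinct sites by using each exchange at most three times. The average of $\eta_{x'}(1-\eta_{x''})$ over all such pairs is $\sigma(H^\delta)+O(\eps/\delta)$. Hence, for a cut $x$ inside an interval,
$$
\bigl|\langle F^2,\chi_x^\pm-\sigma(H^\delta)\rangle\bigr|\le6\sum_{x'\text{ in that interval}}\sqrt{\mathcal E_{x'}}+O(\eps/\delta).
$$
Let $V$ be plus or minus the integrand of $W/(\eps\delta)$. Then
$$
\langle F,VF\rangle\le\frac C\eps\sum_x\sqrt{\mathcal E_x}+O_\delta(1)\le\frac{c_0}{\eps^2}\sum_x\mathcal E_x+\frac{C'}\eps+O_\delta(1).
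$$
So the Feynman--Kac evolution generated by $L+V$ has norm at most $e^{C''/\eps+O_\delta(1)}$. Each configuration has measure $e^{-O(1/\eps)}$. Therefore $\limsup_\eps\eps\log\E\,e^{|W|/(\eps\delta)}$ is bounded independently of $\delta$, and Markov's inequality applies.
\end{proof}

\section{Limit transitions: proof of the main theorem}

\subsection{The confined ASEP $\to$ the continuum problem}

\begin{proposition}\label{pr:asep}
$\displaystyle\lim_{\eps\to0}\eps\log\E\exp\bigl(-\eps^{-1}U(H_\eps^R(0,T))\bigr)=-G_R(\zeta)$.
\end{proposition}

\begin{proof}
\emph{Upper bound.} Take $p$ from \eqref{eq:dual}, evaluate it at $(\eps x,t)$, and set
$$
\Xi=\Bigl[\eps\sum_{x\in\Z}p\,\HT\Bigr]_{t=0}^{t=T}-\int_0^T\sum_{x\in\Z}\Bigl(\eps p_t\HT+\frac{\chi_x^+(e^{\eps p}-1)+q\chi_x^-(e^{-\eps p}-1)}{\eps^2}\,\alpha(\eps x)\Bigr)dt.
$$
If the terms with $\chi^\pm_x$ were summed only over the open bonds, $e^\Xi$ would be the final value of the usual exponential martingale. At the closed bonds $\chi_x^-=0$, so they only decrease $\Xi$. Thus $\E\,e^\Xi\le1$.

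The fraction above equals
$$
\eps^{-1}p\,(\chi_x^+-\chi_x^-)+p\,\chi_x^-+\tfrac12p^2(\chi_x^++\chi_x^-)+O(\eps).
$$
Sum the first term by parts twice. After its nodes are moved by $o(1)$, the function $H^\delta$ defines an element of $\KK$, and we get
$$
\eps\,\Xi=J_p\bigl(H^\delta,H^\delta(\cdot,T)\bigr)+W+O(\delta)+o(1),
$$
where $W$ is a sum of two terms as in Lemma \ref{lm:replace}. By \eqref{eq:dual}, on the event $|W|\le\theta$,
$$
-U(H^R_\eps(0,T))\le\eps\,\Xi-G_R+2\theta+O(\delta)+o(1).
$$
Since $U\ge0$, the complementary event is negligible for small $\delta$. Let $\eps$, $\delta$ and $\theta$ tend to $0$ in this order.

\emph{Lower bound.} Take $g$ and $P$ from Lemma \ref{lm:smooth}. Consider two processes on the segment, both started from the heights $\lfloor g(\eps x,0)/\eps\rfloor$, with rates
$$
(r^+,r^-)=\alpha\cdot\bigl(1,\;qe^{2\eps P_-}\bigr)\qquad\text{and}\qquad(r^+,r^-)=\alpha\cdot\bigl(e^{\eps P_+},\;qe^{2\eps P_--\eps P_+}\bigr).
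$$
For small $\eps$ the first starts below the confined process, and it has additional left jumps. It can therefore be coupled to stay below the confined process.

Let $H$ be the rescaled height of the second process. We claim that $H\to g$ uniformly, in probability. The drift of $H(\eps x,t)$ is
$$
\eps^{-1}r_x^+(\chi_x^+-\chi_x^-)+\alpha\,(1+2P)\chi_x^-+O(\eps).
$$
For smooth $\phi$ supported inside $S$, summation by parts shows that $\int\phi H$ has bounded drift. Its martingale part has variance $O(\eps)$. Since $H$ is $1$-Lipschitz in $u$, its laws are tight and have continuous limits. Apply Lemma \ref{lm:replace}, letting $\eps\to0$ and then $\delta\to0$. It shows that every limit $h$ is a weak solution of
$$
h_t=\alpha\bigl(h_{uu}+(1+2P)\sigma(h)\bigr)
$$
with the same initial and boundary values as $g$. The difference $v=h-g$ belongs to $L^2(0,T;H_0^1(S))$ and satisfies $v_t=\alpha v_{uu}+O(|v_u|)$. Hence $\frac d{dt}\int v^2/\alpha\le C\int v^2$, and $v=0$. This proves the claim.

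The relative entropy of the second process with respect to the first is
$$
\E\int_0^T\sum_x\tfrac12\alpha P_+^2\,(\chi_x^++\chi_x^-)\,dt+O(1)=\frac1\eps\Bigl(\iint\alpha\,\sigma(g)P_+^2+o(1)\Bigr),
$$
by the claim and Lemma \ref{lm:replace}. Since $U$ is nonincreasing, Jensen's inequality bounds the lower limit in the proposition from below by $-U(g(0,T))-\iint\alpha\sigma(g)P_+^2\ge-G_R-\theta$.
\end{proof}

\subsection{Brick wall networks $\to$ the continuum problem}
Now let $1/\delta$ be an integer, $\tau=\delta^2/2$, and $u_i=X(i\delta)$. The network $\NN_\delta$ has initial cuts at all $u_i\in S$, with heights $h_0(u_i)$. In round $j$, each interior cut $u_i$ with $i\equiv j\pmod2$ is deleted and inserted again. The number of rounds is the largest even integer not exceeding $T/\tau$, and the marked cut is $u_0=0$. There are $O(\delta^{-3})$ splits.

Consider a split at $u_i$. The block has length $2s=u_{i+1}-u_{i-1}$, where
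$$
s=\delta\sqrt{\alpha(u_i)}+O(\delta^3),\qquad\ell_1-\ell_2=O(\delta^2).
$$
Let $\rho$ be its density and $\sigma=\rho(1-\rho)$. Let $d$ be the excess of the new height over the linear interpolation, so that $m_1=\rho\ell_1-d$ and $m_2=\rho\ell_2+d$.

\begin{lemma}\label{lm:cost}
The following hold uniformly for $p$ in a bounded set.

{\rm(i)} One always has $c\ge2spd-s^3\sigma\,(p+p^2)-O(\delta^4)$.

{\rm(ii)} If $\rho$ stays away from $0$ and $1$, and $d=s^2\sigma(\frac12+p)+O(\delta^3)$, then $c=s^3\sigma p^2+O(\delta^4)$.
\end{lemma}

\begin{proof}
Substitute $\Lambda(x)=x\log x-x-x^2/4+x^3/72+O(x^5)$ into \eqref{eq:cost}. The linear terms cancel. The quadratic terms, together with $m_1n_2$, give $\frac12(m_1n_2-n_1m_2)=-sd$. The cubic terms give $\frac1{24}(\ell_1\ell_2\ell-m_1m_2m-n_1n_2n)$. Hence
$$
c=E-sd+\frac{\sigma s^3}4+\frac{sd^2}{12}+O(\delta^4),\qquad
E=\sum_{i=1}^2\Bigl(m_i\log\frac{m_i}{\rho\ell_i}+n_i\log\frac{n_i}{(1-\rho)\ell_i}\Bigr).
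$$
In case (ii) we have $E=(1+O(\delta))\,d^2/(\sigma s)$, and the claim follows.

For (i) we may assume $\sigma>0$, since otherwise $d=0$. Put $\psi(x)=(1+x)\log(1+x)-x$. Then $E$ is a sum of four terms $\mu\,\psi(\pm d/\mu)$, with $\mu$ equal to $\rho\ell_i$ or $(1-\rho)\ell_i$. Each is nonincreasing in $\mu$, and $\psi(x)+\psi(-x)\ge x^2$. So $E\ge d^2/(\sigma\max\ell_i)$. Completing the square in $d$ gives (i).
\end{proof}

\begin{proposition}\label{pr:brick}
$\displaystyle\lim_{\delta\to0}G_{\NN_\delta}(\zeta)=G_R(\zeta)$.
\end{proposition}

\begin{proof}
\emph{Lower bound.} Take $p$ from \eqref{eq:dual} and any history. For $i\equiv j\pmod2$ let $H_{i,j}$ be the height at $u_i$ after round $j$, with $H_{i,j}=h_0(u_i)$ if $u_i$ is not interior to $S$. At the latter points $d\le0$, because the corners at the ends of $S$ are convex. So Lemma \ref{lm:cost}(i) holds there too, with $c=0$.

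Sum these inequalities, with $p=p(u_i,j\tau)$. For $j$ strictly between $0$ and the last round, the coefficient of $H_{i,j}$ in $\sum2spd$ is
$$
(u_{i+1}-u_{i-1})\,p(u_i,j\tau)-(u_{i+2}-u_{i+1})\,p(u_{i+1},j\tau+\tau)-(u_{i-1}-u_{i-2})\,p(u_{i-1},j\tau+\tau).
$$
By Taylor's formula and $X'^2=\alpha(X)$, this equals $-2s\tau\,\bigl(p_t+(\alpha p)_{uu}\bigr)+O(\delta^4)$. Each split accounts for the area $2s\tau$ in the $(u,t)$ plane, and $s^3=2s\tau\alpha+O(\delta^4)$.

Define $(h,h_T)\in\KK$ by interpolating the $H_{i,j}$ linearly in space, with the ends of $S$ as extra nodes, and piecewise constantly in time. We obtain $\sum c\ge J_p(h,h_T)-O(\delta)$. By \eqref{eq:dual}, $\liminf G_{\NN_\delta}\ge G_R-\theta$.

\emph{Upper bound.} Take $g$ and $P$ from Lemma \ref{lm:smooth}, and consider lattice networks converging to $\NN_\delta$. Under \eqref{eq:split}, the new height is stochastically increasing in the heights at the ends of the block. This follows by running the ASEP in the block from ordered initial conditions.

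Consider the event that, for every split, the rescaled height produced at $u_i$ in round $j$ is at least $g(u_i,j\tau)$, rounded down to $\eps\Z$. By monotonicity, its probability is at least the product of the one-step probabilities computed with the neighboring heights given by $g$.

For these neighboring heights $\rho=-g_u+O(\delta)$, and the value $g(u_i,j\tau)$ corresponds to $d=s^2\sigma(\frac12+P)+O(\delta^3)$. The choice $d=s^2\sigma(\frac12+P_+)+C\delta^3$ exceeds this value if $C$ is large. By Lemma \ref{lm:cost}(ii) it costs $s^3\sigma P_+^2+O(\delta^4)$. Letting $\eps\to0$ and using Proposition \ref{pr:laplace}, we find
$$
G_{\NN_\delta}\le U(g(0,T))+\iint\alpha\,\sigma(g)P_+^2+O(\delta)\le G_R+\theta+O(\delta).\qedhere
$$
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of the main theorem]
The networks $\NN_\delta$ do not depend on $\zeta$. By Theorem \ref{th:network} and Proposition \ref{pr:brick}, $G_R$ coincides on $[0,\infty)$ with a function from $\DD$. Since $U$ is bounded and Lipschitz on $[0,\infty)$, formula \eqref{eq:test}, Lemma \ref{lm:local} and Proposition \ref{pr:asep} give
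$$
\lim_{R\to\infty}\limsup_{\eps\to0}\bigl|\eps\log\LL_\eps(\zeta)+G_R(\zeta)\bigr|=0,\qquad\zeta\ge0.
$$
Hence $G=\lim_RG_R$ exists and equals $-\lim_\eps\eps\log\LL_\eps$. As $\DD$ is closed, this proves (i). Proposition \ref{pr:dpp} then gives (ii).
\end{proof}

\section{The upper tail of the current}\label{sec:tail}

Let $G\in\DD$ be the function just obtained, and let $Z$ and $\nu$ correspond to it by Lemma \ref{lm:pick}. Assume that $Z$ is not constant, which excludes degenerate cases such as the empty system. By \eqref{eq:stieltjes}, the function $r(\zeta)=-\log Z(\zeta)$ is then analytic on $[0,\infty)$, with $r'>0$.

\begin{corollary}
For $r(0)<r<r(\infty)$ the limit
$$
\Phi(r)=-\lim_{\eps\to0}\eps\log\Prob\bigl\{\eps\HT(0,T/\eps^2)\ge r\bigr\}
$$
exists. It is real analytic and strictly convex, and
$$
\int_{[0,1]}\frac{\nu(d\lambda)}{e^{-r}+\lambda\,(e^{\Phi'(r)}-1)}=1.
$$
\end{corollary}

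\begin{proof}
Write $H=\eps\HT(0,T/\eps^2)$. For $\zeta>0$ let $\Prob_\zeta$ be the law of $H$ tilted by $e^{-U_\zeta(H)/\eps}$. If $\zeta'>\zeta$, then $U_{\zeta'}-U_\zeta$ is decreasing, so
$$
\limsup_{\eps\to0}\eps\log\Prob_\zeta\{H\ge x\}\le U_{\zeta'}(x)-U_\zeta(x)-G(\zeta')+G(\zeta).
$$
At $\zeta'=\zeta$ the right-hand side vanishes, and its derivative in $\zeta'$ is
$$
\zeta^{-1}\bigl(\log(1+\zeta e^{-x})-\log(1+\zeta e^{-r(\zeta)})\bigr).
$$
This is negative for $x>r(\zeta)$. The same argument with $\zeta'<\zeta$ handles the event $\{H\le x\}$ for $x<r(\zeta)$. Thus $H\to r(\zeta)$ in $\Prob_\zeta$-probability.

Define $\Phi(r(\zeta))=G(\zeta)-U_\zeta(r(\zeta))$. Markov's inequality gives
$$
\limsup_{\eps\to0}\eps\log\Prob\{H\ge r(\zeta)\}\le-\Phi(r(\zeta)).
$$
Tilting with $\zeta'>\zeta$ and letting $\zeta'\downarrow\zeta$ gives the matching lower bound.

Differentiating the definition of $\Phi$, we get $e^{\Phi'(r(\zeta))}=1+\zeta Z(\zeta)$. By \eqref{eq:stieltjes} this is strictly increasing in $\zeta$, so $\Phi$ is strictly convex. Finally, substitute $\zeta=e^r(e^{\Phi'(r)}-1)$ into $e^{-r}=Z(\zeta)$ to obtain the stated equation.
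\end{proof}

\end{document}
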